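# Ben Efraim's isoperimetric conjecture holds up to an absolute additive constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Efraim conjectured that initial segments of the lexicographic order minimise the edge boundary in the transposition graph on $S_n$. We prove this for all $n$ and all set sizes, up to an additive error bounded by an absolute constant. The error vanishes for all sizes divisible by one fixed integer, and for all sizes $j\cdot k!$ with $j\le k$.

## 1. Introduction

The transposition graph $T_n$ has vertex set $S_n$, with $\sigma$ adjacent to $\sigma\circ(i\,j)$ for all $i\ne j$. For $A\subseteq S_n$, let $e(A)$ be the number of edges inside $A$, and let $\partial A$ be the set of edges leaving $A$. Then $|\partial A|=\binom n2|A|-2e(A)$. Let $L_m$ consist of the first $m$ permutations in lexicographic order.

**Conjecture** (Ben Efraim; see [1, 3]). *For every $A\subseteq S_n$, we have $|\partial A|\ge|\partial L_{|A|}|$.*

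This is the analogue for $S_n$ of the edge-isoperimetric theorem of Harper, Lindsey, Bernstein and Hart for the cube.

### Previous results

To my knowledge, the conjecture was known for two families of sizes and their complements:

- multiples of $(n-1)!$, by the spectral gap computed by Diaconis and Shahshahani [2];
- sizes $(n-t)!$ with $n$ sufficiently large in terms of $t$, by Ellis, Filmus and Friedgut [3], who also determined the extremal sets.

The paper [3] also gives an asymptotic bound for sizes $n!/\mathrm{poly}(n)$. For general sizes, the logarithmic Sobolev inequality for random transpositions [8] and the spectral gap give the conjecture up to a constant *factor*. Conjugation-invariant sets are treated in [1], and pseudorandom sets in [5].

### New results

For $k\le n$, a **$k$-block** is the set of $k!$ permutations obtained by prescribing distinct values at $n-k$ positions.

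**Theorem 1.** *For all $n,k\ge1$ and all $A\subseteq S_n$,*
$$2e(A)\le\Big(\binom k2-1\Big)|A|+\frac{|A|^2}{k!}.$$
*Consequently, the conjecture holds for every $n$ whenever $|A|=j\cdot k!$ with $1\le j\le k$. The only minimisers of size $k!$ are the $k$-blocks.*

This contains both known exact results and removes the restriction on $n$ in [3]. For general sizes, put $g(x)=\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part of $x$.

**Theorem 2.** *There is an absolute constant $K$ such that, for every $n$ and every $A\subseteq S_n$ of size $m$,*
$$|\partial A|\ge|\partial L_m|-\sum_{r=2}^K(r-1)\,r!\,g(m/r!).$$
*Moreover:*

1. *The conjecture holds whenever $K!$ divides $m$.*
2. *For all $n$ and $m$, we have $|\partial A|\ge|\partial L_m|-(K+1)!/4$.*
3. *If the conjecture holds for the single value $n=2(K+1)!$, then it holds for every $n$.*

I do not remove the additive constant. The value of $K$ given by the proof is far too large for the finite check in part 3 to be carried out.

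### Method

The proof of Theorem 1 resembles the scheme of Grigor'yan, Ouyang and Röckner [6] for a singular measure on $\mathbb R^n\setminus\{0\}$. They fibre the space, apply an isoperimetric inequality in each fibre, and control the fibre masses by a functional inequality. Their key step passes from intervals to functions by writing a step function as a positive combination of indicators of intervals.

We fibre $S_n$ by $\sigma\mapsto\sigma(i)$. For a minimal counterexample, each interval of fibres, ordered by mass, gives an inequality. Decomposing a suitable step function into these intervals gives a sharp bound on the fibre masses, which proves Theorem 1. This decomposition parallels the key step of [6], but we use none of its theorems.

Theorem 2 adds a structure theorem and an induction over the scales $k!$. The use of a subadditive profile follows the classical proof for the cube [7].

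### Cited results

The $(n-1)$-blocks $\{\sigma:\sigma(i)=j\}$ are called **cells**. A **row** consists of the $n$ cells with a given $i$, and a **column** of those with a given $j$. A **line** is a row or a column. A **dictator** is a union of cells from one line. A function is **linear** if it lies in the span of the indicators of cells.

**(DS)** [2]. For $n\ge3$, the Laplacian $\Delta$ of $T_n$ has eigenvalue $0$ on constants and eigenvalue $n$ on linear functions of mean zero. Its remaining eigenvalues are at least $2n-2$.

**(F)** [4, Theorem 1.5]. There is an absolute constant $C_0$ with the following property. Suppose that $f:S_n\to\{0,1\}$ satisfies $\mathbb E(f-\ell)^2\le\xi$ for some linear $\ell$, and that $\beta\le\mathbb Ef\le1-\beta$ with $\beta\ge C_0\sqrt\xi$. Then $\mathbb P(f\ne1_D)=O(\xi/\beta)$ for some dictator $D$.

## 2. Preliminaries

A $k$-block induces a copy of $T_k$. We use two facts about a block $U$.

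**(B1)** A vertex outside $U$ has at most one neighbour in $U$, because only one transposition corrects a given wrong position. If $U$ is a cell, it has exactly one.

**(B2)** Suppose that $U$ prescribes two positions $i\ne i'$, and let $C,C'\supseteq U$ be the corresponding cells. Then every neighbour of $U$ lies in $C\cup C'\cup U^*$, where $U^*=U\circ(i\,i')$. The block $U^*$ is disjoint from $U$ and is joined to it by a perfect matching.

Fix a scale $k$. The **mass** of $A$ is $\|A\|=|A|/k!$, and we always write $a=\|A\|$. For disjoint $A,B$, let $\bar e(A,B)$ be the number of edges between them divided by $k!$. Put $d(A)=2e(A)/|A|$ and
$$Q(A)=Q_k(A)=\Big(\binom k2-1\Big)a+a^2-\frac{2e(A)}{k!}.$$
This quantity does not depend on the ambient $n$. The inequality in Theorem 1 says that $Q_k\ge0$. Direct calculation gives
$$Q(A\sqcup B)=Q(A)+Q(B)+2\|A\|\|B\|-2\bar e(A,B),\tag{1}$$
$$Q_k(A)=\tfrac1kQ_{k-1}(A)+(k-1)a(1-a).\tag{2}$$
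By (1) and (B1), for every block $U$,
$$Q(A)\ge Q(A\setminus U)+Q(A\cap U)-2\big(1-\|A\cap U\|\big)\|A\setminus U\|.\tag{3}$$
Every edge lies in exactly $n-2$ cells, so
$$\sum_{C\text{ cell}}e(A\cap C)=(n-2)e(A).\tag{4}$$

**Lexicographic segments.** The graph induced by $L_m$ does not depend on $n$. For $m\le(k+1)!$,
$$Q_k(L_m)=\frac1{k!}\sum_{r=2}^k(r-1)\,r!\,g(m/r!).\tag{5}$$
To see this, take $n=k+1$. Then $L_m$ consists of some full cells and a copy of $L_{m'}$, where $m'=m\bmod k!$. By (1) and (B1), removing a full cell does not change $Q_k$. Now apply (2) to $L_{m'}$ and induct on $k$.

**The case $n=k+1$.** Here $Q(A)=\mathcal Q(1_A)$ for the quadratic form
$$\mathcal Q(f)=\frac1{k!}\sum_\sigma\Big(f(\sigma)\,\Delta f(\sigma)-n\big(f(\sigma)-\mathbb Ef\big)^2\Big).$$
Let $k\ge2$. By (DS), adding a linear function to $f$ does not change $\mathcal Q(f)$. Also, if $\ell$ is the orthogonal projection of $1_A$ onto the linear functions, then
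$$Q(A)\ge n(n-2)\,\mathbb E(1_A-\ell)^2.\tag{6}$$
The invariance gives $Q(S_n\setminus A)=Q(A)$. For a dictator $D$, it gives $Q(A)=\mathcal Q(1_{A\setminus D}-1_{D\setminus A})$. The parallelogram law and (1) then yield
$$Q(A)\ge Q(A\setminus D)+Q(D\setminus A)-2\|A\setminus D\|\,\|D\setminus A\|.\tag{7}$$

## 3. Proof of Theorem 1

We prove $Q_k\ge0$ by induction on $k$. The case $k=1$ is the trivial bound $e(A)\le\binom{|A|}2$. Let $k\ge2$. By induction and (2), every set $B$ of mass $b$ satisfies
$$Q(B)\ge(k-1)b(1-b),\quad\text{equivalently}\quad\frac{2e(B)}{k!}\le b\Big(\binom k2-k+kb\Big).\tag{8}$$

Suppose that $Q(A)<0$, with $n$ minimal and then $|A|$ minimal. By (8), $a>1$, so $n\ge k+1$. By (6), $n\ge k+2$. No cell contains $A$, and all proper subsets of $A$ have $Q\ge0$. Hence (3) shows that $\|A\cap C\|<1$ for every cell $C$.

Fix a row. Let $1>\alpha_1\ge\dots\ge\alpha_n$ be the masses of $A$ in its cells, and put $z_s=\sum_{l>s}\alpha_l$. Remove the first $h$ cells one at a time, using (3) and (8). What remains is a proper subset of $A$, so
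$$\sum_{s=1}^h(1-\alpha_s)\big((k-1)\alpha_s-2z_s\big)\le Q(A)<0\qquad(1\le h\le n).\tag{9}$$

The step function $w_s=\alpha_s/(1-\alpha_s)$ is nonnegative and nonincreasing. With $w_{n+1}=0$, it therefore decomposes with nonnegative coefficients as
$$w=\sum_{h=1}^n(w_h-w_{h+1})\,1_{\{1,\dots,h\}}.$$
Taking this combination of the inequalities (9) gives
$$0\ge\sum_s\alpha_s\big((k-1)\alpha_s-2z_s\big)=k\sum_s\alpha_s^2-a^2.$$
Also $\sum_s\alpha_s^2\le a$. Thus every row satisfies $k\sum_s\alpha_s^2\le au$, where $u=\min(a,k)$.

Sum (8) over all cells and use (4). Since $n\ge k+2$, we obtain
$$d(A)\le\frac{k+2}k\Big(\binom k2-k+u\Big)=\binom k2-3+u+\frac{2u}k\le\binom k2-1+a.$$
This says that $Q(A)\ge0$, a contradiction.

By (5), $Q_k(L_{jk!})=0$ for $j\le k$. Hence the conjecture holds at these sizes.

Finally, suppose that $a=1$ and $Q(A)=0$, with $k\ge2$. Pass to the smallest block containing $A$, and suppose that its order is $n!$ with $n>k$. A cell meeting $A$ has mass $\alpha\in(0,1)$. By (3) and (8),
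$$0\ge2(k-1)\alpha(1-\alpha)-2(1-\alpha)^2,$$
so $\alpha\le1/k$. Now (4) and (8) give $(n-2)\binom k2\le n\binom{k-1}2$, that is, $n\le k$. This contradiction shows that $A$ is a $k$-block. ∎

## 4. Sets with many edges are dense in some block

**Proposition 3.** *Let $0<\rho\le1/2$, and put*
$$\eta=\rho/200,\qquad\Lambda=200/\rho^3,\qquad\psi(\mu)=\rho+\Lambda(\mu^\eta+\mu).$$
*Let $n\ge k\ge2$, and let $A\subseteq S_n$ be nonempty. If $\|A\cap U\|\le\rho$ for every $k$-block $U$, then*
$$d(A)\le\binom{k-1}2+k\,\psi(a/k).$$

**Proof.** Among counterexamples for all $k$, choose one with $n$ minimal and then $|A|$ minimal. Put $\mu=a/k$ and $\lambda=\binom{k-1}2+k\psi(\mu)$, so that $d(A)>\lambda$.

Theorem 1 at scales $k-1$ and $k$ gives $\psi(\mu)<\min(a,1+\mu)$. Hence $a>\rho$, which forces $n>k$. It also follows that
$$\Lambda\mu^\eta<1,\qquad\mu<\Lambda^{-2},\qquad k=a/\mu>\Lambda.$$

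Let $B\subseteq A$ have mass $b>0$. Minimality gives $2e(A\setminus B)\le\lambda|A\setminus B|$. Therefore, using (8) for the second inequality,
$$2\bar e(B,A\setminus B)>b\big(\lambda-d(B)\big)\ge kb(\rho-b).\tag{10}$$

*Step 1: every cell $C$ satisfies $\alpha_C:=\|A\cap C\|\le4\mu/\rho$.*

Let $B=A\cap C$ be nonempty. The proposition holds in $C\cong S_{n-1}$, so
$$d(B)\le\binom{k-1}2+k\psi(b/k)\le\lambda-\Lambda(a-b).$$
By (B1) and (10), $2(a-b)>\Lambda b(a-b)$. Thus $b<2/\Lambda\le\rho/2$. Using (10) again gives $2a>kb\rho/2$, as required.

*Step 2: every $(k-1)$-block $U$ satisfies $|A\cap U|\le\rho(k-1)!$.*

Otherwise, $B=A\cap U$ has $\rho/k<b\le1/k\le\rho/2$. Then (10) gives $\bar e(B,A\setminus B)>\rho^2/4$. But $U$ prescribes at least two positions, so (B1), (B2) and Step 1 give
$$\bar e(B,A\setminus B)\le\frac{8\mu}\rho+\frac1k\le\frac9{\rho\Lambda}<\frac{\rho^2}4.$$

*Step 3: averaging over the cells.*

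By Step 2, the proposition applies at scale $k-1$ inside each cell. Average its conclusions with weights $\alpha_C/(na)$. By (4) and the concavity of $\psi$,
$$\Big(1-\frac2n\Big)d(A)\le\binom{k-2}2+(k-1)\psi(\bar\mu),\qquad\bar\mu=\frac k{k-1}\cdot\frac{\sum_C\alpha_C^2}{na}.\tag{11}$$

We bound the variation of the cell masses by the boundary. Put $t=n-k+1\ge2$. Any two cells in a row are joined by a perfect matching, and each edge joins distinct cells in exactly two rows. Hence, summing over unordered pairs of cells in a common row,
$$\sum|\alpha_C-\alpha_{C'}|\le\frac{2|\partial A|}{k!}\le2a\Big(\binom n2-\binom{k-1}2\Big)\le2atn.$$
Together with Step 1, this gives
$$\sum_C\alpha_C^2=a^2+\frac1n\sum(\alpha_C-\alpha_{C'})^2\le a^2\Big(1+\frac{8t}{\rho k}\Big).$$
Since $k^2/(k-1)\le n+1$, it follows that $\bar\mu\le\mu\big(1+17t/(\rho n)\big)$.

We have $\mu\psi'(\mu)=\eta\Lambda\mu^\eta+\Lambda\mu\le2\eta$. By concavity, $\psi(\bar\mu)\le\psi(\mu)+t/(5n)$. Substituting this and $d(A)>\lambda$ into (11) gives
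$$t(k-2)+(n-2k)\psi(\mu)<kt/5.$$
However, $n>k\ge16$ and $\psi(\mu)\le5/4$. So the left side is at least $\frac78kt-\frac54k\ge kt/4$, a contradiction. ∎

Consider a list $U_1,\dots,U_p$ of $k$-blocks, possibly empty, with union $W$. Its **error** for $A$ is $x+y$, where
$$x=p-\|A\cap W\|\ge0,\qquad y=\|A\setminus W\|.$$
Note that $a=p-x+y$.

**Lemma 4.** *There is an absolute constant $\varepsilon>0$ with the following property. If $n\ge k$ and $\max(a,1)\le\varepsilon k$, then some list of $k$-blocks has error at most $5Q(A)/(2k)$ for $A$, and each block $U$ in it satisfies $\|A\cap U\|>1/2$.*

**Proof.** Take $\psi$ for $\rho=1/2$, and choose $\varepsilon\le1/100$ with $\psi(\varepsilon)\le0.55$. Then $k\ge100$.

While some $k$-block contains mass $b>1/2$ of the current set, remove that part and add the block to the list. By (3) and (8), this lowers $Q$ by at least
$$(1-b)\big((k-1)/2-2a\big)\ge0.4k(1-b).$$
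The numbers $1-b$ sum to $x$. The final remainder is $A\setminus W$, and Proposition 3 gives
$$Q(A\setminus W)\ge y(k-2-0.55k)\ge0.4ky.$$
Thus $Q(A)\ge0.4k(x+y)$. ∎

## 5. Passing to the next scale

The function $g$ is even, $1$-periodic and subadditive.

**Proposition 5.** *There is an absolute constant $K$ such that the following holds for all $k>K$. Let $P:\mathbb R\to[0,1/4]$ be even, $1$-periodic and subadditive, and put $R=(k-1)g+P$. Call a set $A$, in any $S_n$,* good *if $Q(A)\ge R(a)$. If all sets of mass at most $1$ are good, then all sets of mass at most $k+1$ are good.*

**Proof.** Throughout, $k$ is larger than a suitable absolute constant, and all implied constants are absolute. Since $R\le k/4$, a set that is not good has $Q<k/4$.

Expanding $g$ and using the subadditivity of $P$ gives
$$R(x)+R(y)\ge R(x+y)+2(k-1)xy\qquad(x,y\ge0,\ x+y\le1),\tag{12}$$
$$R(x)+R(y)\ge R(x-y)+2(k-1)y(1-x)\qquad(0\le y\le x\le1).\tag{13}$$

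**Claim 1.** *If a list has error at most $0.7$ for $A$, and $A\cap W$ is good, then $A$ is good.*

By (B1), each vertex outside $W$ has at most $p$ neighbours in $W$. Thus (1) gives
$$Q(A)\ge R(p-x)+R(y)+2y(p-x)-2py=R(x)+R(y)-2xy.$$
Apply (13), exchanging $x$ and $y$ if necessary. Since $x,y\le0.7$, the right side is at least $R(x-y)=R(a)$.

**Claim 2.** *If $n=k+1$ and some list has error at most $0.7$ for $A$, then $A$ is good.*

By Claim 1, it suffices to treat sets $A\subseteq W$. We induct on $p$, the case $p=0$ being trivial. The blocks are now cells, and they are distinct because $x<1$.

Choose a line containing as many listed cells as possible, and let $D$ be the union of the listed cells in it. Each of the remaining $p'<p$ listed cells fails to share a line with some cell of $D$. Indeed, if $D$ is a single cell, then no two listed cells share a line. Otherwise, a cell outside the chosen line shares a line with at most one cell of $D$.

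Two cells that share no line intersect in mass $1/k$. Hence
$$x':=p'-\|A\setminus D\|\ge p'/k.$$
Put $\delta=\|D\setminus A\|$, so that $x=x'+\delta$. The set $A\setminus D$ is good by induction. By (7) and (12),
$$Q(A)\ge R(x')+R(\delta)-2\delta(p'-x')\ge R(x)+2\delta(kx'-p')\ge R(a).$$

**Claim 3.** *Every subset of $S_{k+1}$ is good.*

Let $n=k+1$, and suppose that $A$ is not good. Then its complement is not good either. If either set has mass at most $\varepsilon k$, Lemma 4 gives a list with error at most $5/8$, contradicting Claim 2.

So $\varepsilon/2\le|A|/n!\le1-\varepsilon/2$. By (6), $\mathbb E(1_A-\ell)^2\le1/(2n)$. Therefore (F) gives a dictator $D$ with $\|A\triangle D\|=O(1)$. Among unions of cells of its line, choose $D$ closest to $A$. Then each cell of that line contains mass at most $1/2$ of $A\triangle D$.

Put $B^+=A\setminus D$ and $B^-=D\setminus A$. By (7),
$$Q(B^+)+Q(B^-)\le k/4+O(1).$$
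Lemma 4 gives lists for $B^+$ and $B^-$ whose errors sum to at most $5/8+O(1/k)\le0.7$. By the choice of $D$, no listed cell belongs to its line.

Let $D$ consist of $q$ cells. A cell $U$ outside the line meets all but one of the line's cells in mass $1/k$. Hence
$$\|U\cap D\|\ge\frac{q-1}k,\qquad\|U\setminus D\|\ge\frac{k-q}k.$$
Since $B^+$ avoids $D$, a nonempty list for $B^+$ has error at least $(q-1)/k$. Since $B^-\subseteq D$, a nonempty list for $B^-$ has error at least $(k-q)/k$. These bounds sum to $1-1/k>0.7$, so one of the two lists is empty.

Complementing both $A$ and $D$ exchanges $B^+$ and $B^-$. We may therefore assume that the list for $B^-$ is empty, so its error is $\|B^-\|$. Append the cells of $D$ to the list for $B^+$. The error of the resulting list for $A$ is the sum of the two errors. This contradicts Claim 2.

**Claim 4.** *Every set of mass at most $k+1$ is good.*

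Choose a counterexample with $n$ minimal and then $|A|$ minimal. Then $a>1$, and Claim 3 gives $n\ge k+2$. No cell contains $A$, and all proper subsets of $A$ are good. By (3) and the subadditivity of $R$,
$$\|A\cap C\|<1\quad\text{for every cell }C.\tag{14}$$

Suppose first that $a>\varepsilon k$. Then
$$d(A)=\binom k2-1+a-\frac{Q(A)}a\ge\binom k2+\varepsilon k-O(1).$$
Every $(k+1)$-block lies in a cell, so by (14) it contains fewer than $k!$ points of $A$. Proposition 3 therefore applies at scale $k+1$ with $\rho=\varepsilon/2$. As $|A|\le(k+1)!$, it gives
$$d(A)\le\binom k2+(k+1)\,\psi\Big(\frac1{k+1}\Big)=\binom k2+\frac{\varepsilon k}2+o(k),$$
a contradiction.

Thus $a\le\varepsilon k$, and Lemma 4 gives a list with error at most $5/8$. By Claim 1 and minimality, $A\subseteq W$. Hence $a=p-x$ and $p\ge2$.

Let $U$ be a listed block containing the most points of $A$, and write $\|A\cap U\|=1-\delta$. Then $\delta\le x/p$, so $x':=x-\delta\ge\delta$. Also $\|A\setminus U\|=p-1-x'$. Put
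$$c=\bar e(A\cap U,A\setminus U),\qquad\Gamma=(k-1)\delta x'+(1-\delta)(p-1-x').$$
By (1) and (12), $Q(A)\ge R(a)+2(\Gamma-c)$. Therefore $c>\Gamma$.

On the other hand, by (14), each cell containing $U$ holds mass at most $\delta$ of $A\setminus U$. Thus (B1) and (B2) give
$$c\le2\delta+\|A\cap U^*\|\le1+2\delta.\tag{15}$$

*Case $p\ge3$.* If $\delta\le0.1$, then $\Gamma\ge0.9\cdot\frac{11}8>1.2\ge c$. If $\delta>0.1$, then $\Gamma\ge(k-1)/100>3\ge c$. Both contradict $c>\Gamma$.

*Case $p=2$.* Here
$$\Gamma=1-x'+\delta(kx'-1)=1-\frac1k+k\Big(\frac1k-\delta\Big)\Big(\frac1k-x'\Big).$$
By (B1), $c\le1-x'$, so the first expression forces $\delta\le x'<1/k$. The second expression then gives $c>1-1/k$. By (15), $\|A\cap U^*\|>1-3/k$.

The set $A\cap U^*$ lies in the other listed block. Distinct $k$-blocks intersect in mass at most $1/k$, so that block is $U^*$. Hence $W=U\sqcup U^*$ has mass $2$ and induces a regular graph of degree $\binom k2+1$. For $H=W\setminus A$, regularity gives
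$$2e(A)-2e(H)=\Big(\binom k2+1\Big)\big(|A|-|H|\big).$$
Since $a+\|H\|=2$, this is equivalent to $Q(A)=Q(H)$. But $\|H\|=x<1$, so $Q(H)\ge R(x)=R(a)$. This final contradiction proves the proposition. ∎

## 6. Proof of Theorem 2

Take $K$ from Proposition 5. For $J\in\{1,K\}$ and $k\ge K$, define
$$R_k^J(a)=\frac1{k!}\sum_{r=J+1}^k(r-1)\,r!\,g(a\,k!/r!).$$
Let $\mathcal H_k^J$ be the statement that $Q_k(A)\ge R_k^J(|A|/k!)$ for all $n$ and all $A\subseteq S_n$ with $|A|\le(k+1)!$.

We claim that $\mathcal H_{k-1}^J$ implies $\mathcal H_k^J$ for $k>K$. We have
$$R_k^J(a)=(k-1)g(a)+P(a),\qquad P(a)=\tfrac1kR_{k-1}^J(ka).$$
The function $P$ is nonnegative, even, $1$-periodic and subadditive. It is at most $1/4$ because $\sum_{r<k}r\cdot r!<k!$. By (2) and $\mathcal H_{k-1}^J$, all sets of mass at most $1$ are good. Proposition 5 now gives $\mathcal H_k^J$.

Since $R_K^K=0$, the statement $\mathcal H_K^K$ follows from Theorem 1. Hence $\mathcal H_k^K$ holds for all $k\ge K$. Given $A$ of size $m$, choose $k\ge K$ with $m\le(k+1)!$. By (5),
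$$|\partial A|-|\partial L_m|=k!\big(Q_k(A)-Q_k(L_m)\big)\ge-\sum_{r=2}^K(r-1)\,r!\,g(m/r!).$$
The sum vanishes if $K!$ divides $m$, and it is always at most $(K+1)!/4$. This proves the main inequality and parts 1 and 2.

For part 3, assume the conjecture for $n_0=2(K+1)!$. Let $A$ be a connected set of $m\le(K+1)!$ permutations in any $S_n$. The edges of a spanning tree of $A$ move fewer than $2m$ positions in total. So $A$ lies in a block that embeds in $T_{n_0}$, and therefore $e(A)\le e(L_m)$.

By (5) and the subadditivity of $g$, the function $m\mapsto e(L_m)$ is superadditive. The same bound thus holds for disconnected sets of size at most $(K+1)!$. This is the statement $\mathcal H_K^1$. It follows that $\mathcal H_k^1$ holds for all $k\ge K$, which by (5) is the full conjecture. ∎
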